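\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\D}{{\mathcal D}^{1,2}(\RN)}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\n}{\nabla}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{{\bf On a Pohozaev inequality for supersolutions and the ``zero mass'' Schr\"odinger equation with a rough potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Pohozaev identity in $\RN$ persists, as a sharp inequality, for nonnegative supersolutions of arbitrary shape. We deduce that the zero mass equation $-\Delta u=V(x)f'(u)$ has a ground state for every continuous $V$ lying above its positive limit at infinity, and for every $f'\ge0$ with the growth of Berestycki and Lions. No Ambrosetti--Rabinowitz or monotonicity condition is imposed on $f$, and no derivative or decay rate on $V$. The potential may even jump by any factor smaller than $N/(N-2)$, and this constant is optimal.
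\end{abstract}

\section{Introduction and statement of the results}

We are concerned with the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{array}{l}
-\Delta u=V(x)f'(u)\qquad\hbox{in }\RN,\\
u>0,\\
u\in\D,
\end{array}
\right.
\end{equation}
with $N\ge3$ and with $f'$ vanishing at the origin faster than the critical power, so that there is no mass term. A \emph{ground state} is a solution of \eqref{P} which minimizes
\[
I(u)=\frac12\irn|\n u|^2-\irn V(x)f(u)
\]
among all the solutions.

For constant $V$, Berestycki and Lions \cite{BL} solved \eqref{P} by means of dilations, under essentially nothing more than growth conditions on $f'$. Variable potentials were considered by Azzollini and Pomponio \cite{AP1}. They found a solution when $V$ is continuous and lies above its limit at infinity, provided that $f$ is of class $C^2$, has a double power growth and satisfies
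\begin{equation}\label{AR}
\alpha f(t)\le f'(t)t<f''(t)t^2\qquad\hbox{for some }\alpha>2.
\end{equation}
Conditions of this kind bound the Palais--Smale sequences and provide a Nehari manifold. They are common in the zero mass literature, see \cite{ASM,BGM,CM}. The works that weaken them, mostly for the companion equation $-\Delta u+K(x)u=f'(u)$, rely on the Pohozaev identity. They therefore require a differentiable potential and restrict the size or the sign of its radial derivative, see \cite{AP2,JT,MPR,TC}.

Here we do without both kinds of assumption. For a measurable $V$ put
\[
V_*(x)=\lim_{r\to0}\essinf_{B_r(x)}V,\qquad V^*(x)=\lim_{r\to0}\esssup_{B_r(x)}V .
\]
Our hypotheses on the potential are
\begin{itemize}
\item[({\bf V1})] $V^*(x)<\frac N{N-2}V_*(x)$ for all $x\in\RN$;
\item[({\bf V2})] $0<C_1\le V\le C_2$, and $V(x)\to V_\infty$ as $|x|\to\infty$;
\item[({\bf V3})] $V\ge V_\infty$, with strict inequality on a set of positive measure;
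\end{itemize}
and those on the nonlinearity, with $2^*=2N/(N-2)$, are
\begin{itemize}
\item[({\bf f1})] $f\in C^1([0,\infty))$, $f(0)=0$, $f'\ge0$ and $f'\not\equiv0$;
\item[({\bf f2})] $f'(t)/t^{2^*-1}\to0$ as $t\to0^+$ and as $t\to+\infty$.
\end{itemize}
Every continuous positive $V$ satisfies ({\bf V1}). Conditions ({\bf f1-2}) are those of \cite{BL} for a nonnegative $f'$. They allow $f'$ to oscillate arbitrarily, to vanish on intervals, or to be bounded.

\begin{theorem}\label{th:main}
Under $(${\bf V1-3}$)$ and $(${\bf f1-2}$)$, problem \eqref{P} has a ground state. The set of ground states is compact in $\D$.
\end{theorem}

This contains \cite[Theorem 1.1]{AP1}. As in that paper, a small parameter makes it possible to replace ({\bf V3}) by
\begin{itemize}
\item[({\bf V4})] $V_*(x_0)>V_\infty$ for some $x_0\in\RN$.
\end{itemize}

\begin{theorem}\label{th:eps}
Under $(${\bf V1-2}$)$, $(${\bf V4}$)$ and $(${\bf f1-2}$)$, the equation $-\eps^2\Delta u=V(x)f'(u)$ has a positive ground state in $\D$ for every small $\eps>0$.
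\end{theorem}

Both results rest on an inequality of independent interest. We write $C_0(\RN)$ for the continuous functions vanishing at infinity.

\begin{theorem}\label{th:poh}
Let $f\in C^1([0,\infty))$ satisfy $f(0)=0$ and $f'(t)\ge-Mt$ for some $M\ge0$. Let $0\le u\in\D\cap C_0(\RN)$, with $u\in L^2(\RN)$ if $M>0$. If $-\Delta u\ge f'(u)$ in the sense of distributions, then $f(u)\in L^1(\RN)$ and
\begin{equation}\label{poh}
N\irn f(u)\le\frac{N-2}2\irn|\n u|^2 .
\end{equation}
If $u\in C^2(\RN)$, equality holds if and only if $-\Delta u=f'(u)$.
\end{theorem}

The classical multiplier $-x\cdot\n u$ has a sign only when the superlevel sets of $u$ are star-shaped, so it cannot be used on a general supersolution. We have not found \eqref{poh} in the literature. Its geometric counterpart is the Heintze--Karcher inequality \cite{HK,Ros}, which turns Minkowski's formula for constant mean curvature into an inequality when the mean curvature is only bounded below.

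A weighted form of \eqref{poh} shows that the energy controls the norm of \emph{every} solution, although $V$ has no derivative.

\begin{theorem}\label{th:est}
Under $(${\bf V1-2}$)$ and $(${\bf f1-2}$)$, there exist $\theta,C>0$ such that
\[
I(u)\ge\theta\irn|\n u|^2-C\qquad\hbox{for every solution $u$ of \eqref{P}}.
\]
If $V$ is continuous, any $\theta\in(0,1/N)$ can be taken.
\end{theorem}

Finally, the constant in ({\bf V1}) cannot be increased.

\begin{theorem}\label{th:sharp}
Let $\Lambda>N/(N-2)$. There exist $f$ satisfying $(${\bf f1-2}$)$ and $V$ satisfying $(${\bf V2-3}$)$, with $1\le V\le\Lambda$ and $V$ continuous in $\RN\setminus\{0\}$, such that $I$ is unbounded below on the solutions of \eqref{P}. In particular there is no ground state.
\end{theorem}

\begin{remark}\rm
We do not settle the case of equality in ({\bf V1}). We also do not address the Lusternik--Schnirelmann multiplicity theorem of \cite{AP1}, and Theorem \ref{th:eps} needs a limit of $V$ at infinity where \cite{AP1} uses only an upper limit.
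\end{remark}

Our main tool is Brock's continuous Steiner symmetrization \cite{B1,B2}, which he used as a variation to prove the symmetry of solutions. The new step is to compose it with a stretching. The resulting deformation changes volumes as a dilation does, costs no more energy, and only \emph{increases} the function. It can therefore be tested against a differential inequality.

In Section \ref{sec:ineq} we construct this deformation and prove Theorems \ref{th:poh} and \ref{th:est}. In Section \ref{sec:ex} we combine Theorem \ref{th:est} with the monotonicity trick of Struwe \cite{S} and Jeanjean \cite{J}, following the scheme of \cite{JT}, to obtain Theorems \ref{th:main} and \ref{th:eps}. Section \ref{sec:sharp} contains the proof of Theorem \ref{th:sharp}.

\section{An inequality for supersolutions}\label{sec:ineq}

We set $\|u\|^2=\irn|\n u|^2$ and denote by $\sigma$ the normalized surface measure of $S^{N-1}$. Let $u\in C_0(\RN)$, $0<t<u(x)$ and $\nu\in S^{N-1}$. We call $p(x,t,\nu)$ the first point of the ray $\{x+s\nu\mid s>0\}$ at which $u=t$. The distance $|p(x,t,\nu)-x|$ is lower semicontinuous, so $p$ is a Borel map.

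The core of the paper is the following linear statement.

\begin{theorem}\label{th:key}
Let $M\ge0$ and $0\le u\in\D\cap C_0(\RN)$, with $u\in L^2(\RN)$ if $M>0$. Let $\varphi\ge0$ be lower semicontinuous and locally integrable, and assume $-\Delta u+Mu\ge\varphi$ in the sense of distributions. Then
\begin{equation}\label{key}
\irn\int_0^{u(x)}\!\!\int_{S^{N-1}}\varphi\big(p(x,t,\nu)\big)\,d\sigma(\nu)\,dt\,dx
\le\frac{N-2}{2N}\|u\|^2+\frac M2\irn u^2 .
\end{equation}
\end{theorem}

Terms containing $M$ are understood to be absent when $M=0$.

\subsection{An increasing dilation}

Write $x=(x_1,x')$, and let $\n'$ be the gradient in $x'$. We recall the following facts from \cite[Sections 2 and 3]{B2} (see also \cite{B1}), where sets are identified up to null sets. For each $\tau\ge0$ there is a map $T_\tau$, acting on the measurable subsets of $\R$ of finite measure, such that
\begin{itemize}
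\item[(a)] $|T_\tau E|=|E|$, and $E\subset F$ implies $T_\tau E\subset T_\tau F$;
\item[(b)] $T_\tau(c-r,c+r)=(e^{-\tau}c-r,\,e^{-\tau}c+r)$.
\end{itemize}
Let $v\ge0$ have superlevel sets of finite measure. Its continuous Steiner symmetrization $v^\tau$ is defined by
\[
\{x_1\mid v^\tau(x_1,x')>t\}=T_\tau\{x_1\mid v(x_1,x')>t\},\qquad t>0,\ x'\in\R^{N-1}.
\]
It is equimeasurable with $v$, and
\begin{itemize}
\item[(c)] if $0\le v\in H^1(\RN)$, then $v^\tau\in H^1(\RN)$ and $\|v^\tau\|\le\|v\|$.
\end{itemize}
Property (c) extends to $0\le v\in\D$. Indeed $(v-\delta)^+\in H^1(\RN)$ for $\delta>0$, and its symmetrization is $(v^\tau-\delta)^+$. Letting $\delta\to0$, and recalling that $v^\tau\in L^{2^*}(\RN)$, we obtain $v^\tau\in\D$ and $\|v^\tau\|\le\|v\|$.

\begin{lemma}\label{le:dil}
Let $0\le u\in\D\cap C_0(\RN)$ and $E_{t,x'}=\{x_1\mid u(x_1,x')>t\}$. For every $\tau>0$ there exists $u_\tau\in\D$ such that
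\begin{enumerate}
\item if $(c-r,c+r)$ is a component of $E_{t,x'}$, then $\{x_1\mid u_\tau(x_1,x')>t\}$ contains $(c-e^\tau r,\,c+e^\tau r)$; in particular $u_\tau\ge u$;
\item $\displaystyle\irn u_\tau^2=e^\tau\irn u^2$ \ and \ $\displaystyle\|u_\tau\|^2\le e^\tau\irn|\n'u|^2+e^{-\tau}\irn(\partial_1u)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v(x)=u(e^{-\tau}x_1,x')$ and $u_\tau=v^\tau$. The section of $\{u_\tau>t\}$ is $T_\tau(e^\tau E_{t,x'})$. By (a) and (b) it contains
\[
T_\tau(e^\tau c-e^\tau r,\,e^\tau c+e^\tau r)=(c-e^\tau r,\,c+e^\tau r).
\]
This proves 1. Statement 2 follows from equimeasurability, from (c) and from a change of variable in the integrals of $v^2$ and $|\n v|^2$.
\end{proof}

Thus each interval of a superlevel set is dilated about its own midpoint, instead of about the origin.

\subsection{Proof of Theorems \ref{th:key} and \ref{th:poh}}

\begin{proof}[Proof of Theorem \ref{th:key}]
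By density and Fatou's lemma, the differential inequality can be tested with any nonnegative function of $\D$, or of $H^1(\RN)$ if $M>0$. We choose $u_\tau-u$. By convexity and Lemma \ref{le:dil},
\begin{align*}
\irn\varphi\,(u_\tau-u)&\le\irn\n u\cdot\n(u_\tau-u)+M\irn u\,(u_\tau-u)\\
&\le\frac12\big(\|u_\tau\|^2-\|u\|^2\big)+\frac M2\irn(u_\tau^2-u^2)\\
&\le\frac{e^\tau-1}2\irn\big(|\n'u|^2+Mu^2\big)+\frac{e^{-\tau}-1}2\irn(\partial_1u)^2 .
\end{align*}
Hence
\begin{equation}\label{up}
\limsup_{\tau\to0^+}\frac1\tau\irn\varphi\,(u_\tau-u)\le\frac12\|u\|^2-\irn(\partial_1u)^2+\frac M2\irn u^2 .
\end{equation}

To bound the left hand side from below, we write
\[
\irn\varphi\,(u_\tau-u)=\int_{\R^{N-1}}\int_0^\infty\Phi_\tau(t,x')\,dt\,dx',
\]
where $\Phi_\tau(t,x')\ge0$ is the integral of $\varphi(\cdot,x')$ over $\{x_1\mid u_\tau(x_1,x')>t\}\setminus E_{t,x'}$.

For a.e.\ $x'$ the function $u(\cdot,x')$ is locally absolutely continuous and vanishes at infinity. So it takes a.e.\ value $t>0$ only finitely many times. Moreover its local minimum values form a countable set. Therefore, for a.e.\ $(t,x')$, the set $E_{t,x'}$ is a finite union of intervals $(a_i,b_i)$ with disjoint closures.

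Fix such a pair, and put $s_i=(e^\tau-1)(b_i-a_i)/2$. For small $\tau$ the intervals $(a_i-s_i,a_i)$ and $(b_i,b_i+s_i)$ are pairwise disjoint and do not meet $E_{t,x'}$. By Lemma \ref{le:dil}, $u_\tau(\cdot,x')>t$ on them. Since $\varphi$ is lower semicontinuous, along any fixed sequence $\tau\to0^+$ we obtain
\begin{align*}
\liminf\frac{\Phi_\tau(t,x')}\tau&\ge\sum_i\frac{b_i-a_i}2\big(\varphi(a_i,x')+\varphi(b_i,x')\big)\\
&=\frac12\int_{E_{t,x'}}\Big(\varphi\big(p(x,t,-e_1)\big)+\varphi\big(p(x,t,e_1)\big)\Big)\,dx_1 .
\end{align*}
Fatou's lemma and \eqref{up} now give, for $\nu=e_1$,
\begin{multline*}
\frac12\irn\int_0^{u(x)}\Big(\varphi\big(p(x,t,-\nu)\big)+\varphi\big(p(x,t,\nu)\big)\Big)\,dt\,dx\\
\le\frac12\|u\|^2-\irn(\partial_\nu u)^2+\frac M2\irn u^2 .
\end{multline*}
By rotation the same holds for all $\nu\in S^{N-1}$. We integrate in $\nu$. The mean of $(\partial_\nu u)^2$ is $|\n u|^2/N$, and \eqref{key} follows.
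\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poh}]
Take $\varphi=f'(u)+Mu$. Then $\varphi(p(x,t,\nu))=f'(t)+Mt$, so the left hand side of \eqref{key} is the integral of the nonnegative function $f(u)+Mu^2/2$. This gives $f(u)\in L^1(\RN)$ and \eqref{poh}. For a solution, equality is the Pohozaev identity \cite[Proposition 1]{BL}.

Conversely, let $u\in C^2(\RN)$ give equality. Applying \eqref{key} with $\varphi=-\Delta u+Mu$, we see that $-\Delta u=f'(u)$ at the point $p(x,t,\nu)$ for a.e.\ $(x,t,\nu)$.

Let $\n u(y)\ne0$, and let $B$ be a ball centered at $y$. If $x$ is close to $y$, $\nu$ is close to $-\n u(y)/|\n u(y)|$ and $t$ is slightly smaller than $u(x)$, then $p(x,t,\nu)\in B$. These triples form a set of positive measure. As $B$ is arbitrary, the equation holds at $y$, and hence on the closure of $\{\n u\ne0\}$.

On a component $O$ of the complement of this closure, $u$ is a constant $s$ and $\Delta u=0$. If $\partial O\ne\emptyset$, the equation at a point of $\partial O$ gives $f'(s)=0$. Otherwise $u\equiv0$, and $0\le f'(0)\le-\Delta u=0$.
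\end{proof}

\subsection{The a priori estimate}

From now on, and until the end of Section \ref{sec:ex}, we assume ({\bf V1-2}) and ({\bf f1-2}). We extend $f$ by zero for $t<0$. For $\lambda\in[1/2,1]$ we define on $\D$
\[
I_\lambda(u)=\frac12\|u\|^2-\lambda\irn V(x)f(u).
\]
Since $0\le f'(t)\le C|t|^{2^*-1}$, this functional is of class $C^1$. Its nontrivial critical points are nonnegative and satisfy $\|u\|^2\le C\|u\|^{2^*}$. So there is $\rho_0>0$, independent of $\lambda$, such that all of them satisfy
\begin{equation}\label{rho}
\|u\|\ge\rho_0 .
\end{equation}
By the Brezis--Kato theorem \cite{BK} and elliptic regularity they belong to $C^1(\RN)\cap C_0(\RN)$. They are positive by the strong maximum principle.

\begin{lemma}\label{le:L1}
There exists $L>0$ such that $\int_{B_1(y)}u\le L$ for every $y\in\RN$, every $\lambda\in[1/2,1]$ and every critical point $u$ of $I_\lambda$.
\end{lemma}

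\begin{proof}
Choose $0<a<b$ and $\gamma>0$ such that $C_1f'/2\ge\gamma$ on $[a,b]$. Set $\eta=(b/a)^{1/(N-2)}-1$, and fix $R_0$ with $2N(b-a)\le\gamma(\eta R_0/2)^2$.

Suppose that $u\ge b$ on $\overline B_R(y)$ for some $R\ge R_0$. As $u$ is nonnegative and superharmonic, $u(x)\ge b\,(R/|x-y|)^{N-2}$ outside this ball. Hence $u\ge a$ on $\overline B_{(1+\eta)R}(y)$. Let $r=\eta R/2$ and $|x-y|\le R+r$, and consider on $B_r(x)$ the function
\[
\psi(z)=b-(b-a)\frac{|z-x|^2}{r^2}.
\]
We have $u\ge\psi$ on $\partial B_r(x)$. Where $u<\psi$ we have $a\le u\le b$, so that $-\Delta u\ge\gamma\ge-\Delta\psi$. The maximum principle gives $u(x)\ge\psi(x)=b$. Thus $u\ge b$ on $\overline B_{(1+\eta/2)R}(y)$. By iteration $u\ge b$ in $\RN$, which is absurd.

Therefore each ball $\overline B_{R_0}(y)$ contains a point $z$ with $u(z)<b$. By the mean value inequality,
\[
\int_{B_1(y)}u\le\int_{B_{R_0+1}(z)}u\le b\,|B_{R_0+1}| .\qedhere
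\]
\end{proof}

The function $V_*$ is lower semicontinuous, $V^*$ is upper semicontinuous, and $V_*\le V\le V^*$ a.e. The ratio $V^*/V_*$ is upper semicontinuous and tends to $1$ at infinity. So ({\bf V1}) implies
\[
\Lambda_V:=\sup_{\RN}\frac{V^*}{V_*}<\frac N{N-2}.
\]
For continuous $V$ we have $\Lambda_V=1$. Theorem \ref{th:est} is thus the case $\lambda=1$ of the next result.

\begin{theorem}\label{th:estl}
Let $0<\theta<\frac12-\frac{N-2}{2N}\Lambda_V$. There exists $C>0$ such that $I_\lambda(u)\ge\theta\|u\|^2-C$ for every $\lambda\in[1/2,1]$ and every critical point $u$ of $I_\lambda$.
\end{theorem}

\begin{proof}
Fix $\Lambda>\Lambda_V$ and $\delta\in(0,1)$ such that $\frac12-\frac{N-2}{2N}\frac\Lambda{1-\delta}\ge\theta$. There exist $r\in(0,1]$ and $R_1>0$ such that
\begin{equation}\label{osc}
V^*(x)\le\Lambda V_*(y)\qquad\hbox{if }|x-y|\le r,\ \hbox{ or if }|x|,|y|\ge R_1 .
\end{equation}
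The choice of $R_1$ comes from ({\bf V2}). If no $r$ worked, we would find $x_n,y_n$ violating the inequality, with $|x_n-y_n|\to0$. These sequences would be bounded, and at a cluster point semicontinuity would give $V^*\ge\Lambda V_*$, a contradiction.

For $0<t<u(x)$ consider the set of directions
\[
\Sigma(x,t)=\big\{\nu\in S^{N-1}\;\big|\;V^*(x)>\Lambda V_*\big(p(x,t,\nu)\big)\big\}.
\]
If $\nu\in\Sigma(x,t)$, then $|p(x,t,\nu)-x|>r$, so $u>t$ on the segment from $x$ to $x+r\nu$. By Lemma \ref{le:L1},
\[
\sigma\big(\Sigma(x,t)\big)\,|B_r|\le\big|\{u>t\}\cap B_r(x)\big|\le\frac Lt .
\]
If in addition $|x|\ge R_1$, then by \eqref{osc} the ray from $x$ in the direction $\nu$ meets $B_{R_1}$. The measure of such directions tends to $0$ as $|x|\to\infty$.

Hence there exist $h,R>0$, independent of $u$ and $\lambda$, such that $\sigma(\Sigma(x,t))\le\delta$ whenever $t\ge h$ or $|x|\ge R$. For such $(x,t)$,
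\[
V^*(x)\le\frac\Lambda{1-\delta}\int_{S^{N-1}}V_*\big(p(x,t,\nu)\big)\,d\sigma(\nu).
\]
We apply Theorem \ref{th:key} with $M=0$ and $\varphi=\lambda V_*f'(u)$. Since $u=t$ at the point $p(x,t,\nu)$, we obtain
\begin{align*}
\lambda\irn V(x)f(u)&=\irn\int_0^{u(x)}\lambda V(x)f'(t)\,dt\,dx\\
&\le\frac\Lambda{1-\delta}\,\frac{N-2}{2N}\,\|u\|^2+C_2f(h)\,|B_R| .
\end{align*}
The last term accounts for the region $t<h$, $|x|<R$. The conclusion follows.
\end{proof}

\section{Existence results}\label{sec:ex}

By \cite[Theorem 4]{BL} the limit problem
\begin{equation}\label{Pinf}
-\Delta w=V_\infty f'(w),\qquad w>0,\qquad w\in\D,
\end{equation}
has a solution. Let $I_\infty$ be the corresponding functional. The Pohozaev identity gives $I_\infty(w)=\|w\|^2/N$ for each solution. We call $c_\infty$ the infimum of these values, which is positive by the argument leading to \eqref{rho}.

If $w\ne0$ solves $-\Delta w=\lambda V_\infty f'(w)$ with $\lambda\le1$, then $w(\cdot/\sqrt\lambda)$ solves \eqref{Pinf} and has no larger norm. Thus
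\begin{equation}\label{cinf}
\|w\|^2/N\ge c_\infty .
\end{equation}

The next lemma is a form of the concentration-compactness principle \cite{L}. We include its proof because ({\bf f2}) gives no subcritical power bound.

\begin{lemma}\label{le:split}
Let $\lambda\in[1/2,1]$, and let $(u_n)_n$ be bounded in $\D$ with $I_\lambda'(u_n)\to0$. Up to a subsequence, $(u_n)_n$ converges weakly to a critical point $u$ of $I_\lambda$. Moreover there are at most countably many solutions $w_j\in\D$, $j\ge1$, of $-\Delta w=\lambda V_\infty f'(w)$ such that
\[
\|u_n\|^2\to\|u\|^2+\sum_{j\ge1}\|w_j\|^2,\qquad
I_\lambda(u_n)\to I_\lambda(u)+\frac1N\sum_{j\ge1}\|w_j\|^2 .
\]
\end{lemma}

\begin{proof}
Consider the unit cubes centered at the points of $\mathbb Z^N$. For each $n$ choose successively $Q_n^1,Q_n^2,\dots$ in such a way that $Q_n^i$ maximizes $\int_Qu_n^2$ among the cubes not yet chosen. Since $\sum_Q(\int_Qu_n^2)^{2^*/2}\le C$, every cube other than $Q_n^1,\dots,Q_n^i$ satisfies
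\[
\int_Qu_n^2\le\tau_i:=C\,i^{-2/2^*}.
\]
Let $D_n^i$ be the union of these other cubes. We claim that
\begin{equation}\label{van}
\lim_{i\to\infty}\ \sup_n\int_{D_n^i}\big(f(u_n)+f'(u_n)u_n\big)=0 .
\end{equation}
Given $\kappa>0$, ({\bf f2}) provides $\delta,C_\kappa>0$ such that $f(t)+f'(t)t\le\kappa|t|^{2^*}+C_\kappa\chi_{\{t>\delta\}}$. If $\tau_i\le\delta^2/8$ and $Q\subset D_n^i$, then $(u_n-\delta/2)^+$ vanishes on at least half of $Q$. The Sobolev--Poincar\'e inequality gives
\[
|Q\cap\{u_n>\delta\}|^{(N-2)/N}\le C\delta^{-2}\int_Q|\n u_n|^2 .
\]
Also $|Q\cap\{u_n>\delta\}|\le\tau_i\delta^{-2}$. Summing over $Q$, we find $|D_n^i\cap\{u_n>\delta\}|\le C_\delta\tau_i^{2/N}$, and \eqref{van} follows.

Let $z_n^i$ be the center of $Q_n^i$, and let $z_n^0=0$. Along a diagonal subsequence, each difference $z_n^i-z_n^k$ is eventually constant or diverges. The first alternative defines an equivalence relation on the indices. Pick one sequence $(y_n^j)_n$ from each class, starting with $y_n^0=0$. We may assume that $u_n(\cdot+y_n^j)\rightharpoonup w_j$ for all $j$. Then $u:=w_0$ is a critical point of $I_\lambda$. For $j\ge1$ we have $|y_n^j|\to\infty$, so $w_j$ solves $-\Delta w=\lambda V_\infty f'(w)$.

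Fix $i$. If $J$ and $R$ are large enough, the balls $B_R(y_n^j)$, $j\le J$, are eventually disjoint and cover $Q_n^1,\dots,Q_n^i$. By ({\bf f2}) and Vitali's theorem, $f(u_n(\cdot+y_n^j))\to f(w_j)$ in $L^1(B_R)$. Letting $n$, $R$, $J$ and $i$ tend to infinity in this order, and using \eqref{van}, we obtain
\[
\irn V(x)f(u_n)\to\irn V(x)f(u)+\sum_{j\ge1}\irn V_\infty f(w_j).
\]
The same holds with $f'(t)t$ in place of $f(t)$. As $\langle I_\lambda'(u_n),u_n\rangle\to0$, the equations for $u$ and $w_j$ give the limit of $\|u_n\|^2$. The limit of $I_\lambda(u_n)$ then follows from the Pohozaev identity for the $w_j$.
\end{proof}

Apply the lemma, with $V\equiv V_\infty$ and $\lambda=1$, to solutions of \eqref{Pinf} whose energies tend to $c_\infty$. One of the functions it provides is nonzero and has energy at most $c_\infty$. So $c_\infty$ is attained at some solution $\omega$ of \eqref{Pinf}.

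Lemma \ref{le:split} and \eqref{cinf} also give at once the following.

\begin{lemma}\label{le:comp}
In the setting of Lemma \ref{le:split}, assume that $\liminf_n\|u_n\|>0$ and $I_\lambda(u_n)\to\ell<c_\infty$. Then $u\ne0$ and $I_\lambda(u)\le\ell$. If $I_\lambda(u)=\ell$, the subsequence converges strongly.
\end{lemma}

Theorems \ref{th:main} and \ref{th:eps} will both follow from the next criterion.

\begin{theorem}\label{th:c}
Suppose that there is a continuous path $\gamma_0:[0,T]\to\D$ with
\[
\gamma_0(0)=0,\qquad I(\gamma_0(T))<0,\qquad\max_{[0,T]}I\circ\gamma_0<c_\infty .
\]
Then the set of ground states of \eqref{P} is nonempty and compact in $\D$.
\end{theorem}

\begin{proof}
There exist $\lambda_0\in[1/2,1)$ and $d<c_\infty$ such that $I_\lambda(\gamma_0(T))<0$ and $I_\lambda\circ\gamma_0\le d$ for all $\lambda\in[\lambda_0,1]$. Let
\[
c_\lambda=\inf_\gamma\max_{[0,T]}I_\lambda\circ\gamma,
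\]
where $\gamma$ ranges over the paths from $0$ to $\gamma_0(T)$. Since $I_\lambda(u)\ge\frac12\|u\|^2-C\|u\|^{2^*}$, we have $0<c_\lambda\le d$.

We use \cite[Theorem 1.1]{J}. It concerns $C^1$ functionals $A-\lambda B$, with $A$ coercive and $B\ge0$, whose minimax level over the paths joining two fixed points exceeds the values at these points. It asserts that, for a.e.\ $\lambda$, there is a bounded Palais--Smale sequence at that level. By Lemma \ref{le:comp} we thus find $\lambda_n\to1^-$ and critical points $u_n\ne0$ of $I_{\lambda_n}$ with $I_{\lambda_n}(u_n)\le d$.

By Theorem \ref{th:estl} the sequence $(u_n)_n$ is bounded. Hence $I'(u_n)\to0$, while $I(u_n)\le d$ and \eqref{rho} holds. Lemma \ref{le:comp}, with $\lambda=1$, provides a solution of \eqref{P} with energy at most $d$.

Let $m$ be the infimum of $I$ on the solutions of \eqref{P}. Then $m\le d$, and $m>-\infty$ by Theorem \ref{th:est}. Any sequence of solutions with energies tending to $m$ is bounded, by the same theorem. By \eqref{rho} and Lemma \ref{le:comp}, a subsequence converges weakly to a solution $u$ with $I(u)\le m$. So $I(u)=m$ and the convergence is strong.
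\end{proof}

We may translate $\omega$ so that $f(\omega(0))>0$. Put $\omega_t=\omega(\cdot/t)$ for $t>0$, and $\omega_0=0$. This is a continuous path in $\D$, and by the Pohozaev identity
\[
I_\infty(\omega_t)=\Big(\frac{t^{N-2}}2-\frac{N-2}{2N}\,t^N\Big)\|\omega\|^2\le c_\infty .
\]
Fix $T$ with $I_\infty(\omega_T)<0$. To apply Theorem \ref{th:c} it suffices to find $y\in\RN$ such that
\begin{equation}\label{strict}
I\big(\omega_t(\cdot-y)\big)<I_\infty(\omega_t)\qquad\hbox{for all }t\in(0,T].
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $y$ such that $V>V_\infty$ on a subset of positive measure of each neighborhood of $y$. We have $V\ge V_\infty$ and $f\ge0$, and $f(\omega_t(\cdot-y))>0$ near $y$. Hence \eqref{strict} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eps}]
After rescaling we have to solve \eqref{P} with the potential $V(\eps x)$. This potential satisfies ({\bf V1-2}) with the same limit. By ({\bf V4}) there exist $V_1\in(V_\infty,V_*(x_0))$ and $R>0$ such that
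\[
V_1\int_{B_R}f(\omega)>V_\infty\irn f(\omega).
\]
For small $\eps$ we have $V\ge V_1$ a.e.\ in $B_{\eps TR}(x_0)$. So, for $t\in(0,T]$,
\[
\irn V(\eps x)f\big(\omega_t(x-x_0/\eps)\big)\,dx\ge t^NV_1\int_{B_R}f(\omega)>\irn V_\infty f(\omega_t).
\]
This is \eqref{strict} with $y=x_0/\eps$.
\end{proof}

\section{An optimality result}\label{sec:sharp}

We first build an autonomous equation with infinitely many solutions that are constant on a small ball. We then raise the potential inside those balls, which lowers the energy without affecting the equation.

\begin{lemma}\label{le:plateau}
Let $\delta\in(0,1)$. There exist $f$ satisfying $(${\bf f1-2}$)$ and, for each $k\ge1$, numbers $h_k>0$ and $0<\rho_k<s_k\le2^{-k-2}$ and a positive solution $\omega_k\in\D\cap C^2(\RN)$ of $-\Delta w=f'(w)$, such that
\begin{enumerate}
\item $\omega_k=h_k$ in $B_{\rho_k}$, and $f'(\omega_k)=0$ in $B_{\rho_k}$ and outside $B_{s_k}$;
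\item $\|\omega_k\|^2\ge k$ \ and \ $\displaystyle\irn f(\omega_k)\le f(h_k)\,|B_{(1+\delta)\rho_k}|+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $h_0=1$ and $f=0$ on $[0,1]$. Suppose that $f'\ge0$ has been defined and is continuous on $[0,h_{k-1}]$, with $f'(h_{k-1})=0$. Let $g$ be its extension by zero to $\R$.

For $s>0$, Peano's theorem gives a radial solution $Z$ of $-\Delta Z=s^2g(Z)$ in $\RN\setminus\{0\}$ with $Z=r^{2-N}$ for $r=|x|\ge1$. As $g$ is bounded, $r^{N-1}Z'=2-N+O(s^2)$ on $(0,1]$. We fix $s=s_k\le2^{-k-2}$ so small that $r^{N-1}Z'\le-1/2$ on $(0,1]$ and $f(h_{k-1})|B_s|\le1$.

The function $z=Z(\cdot/s)$ is radially decreasing, solves $-\Delta z=g(z)$ away from the origin, and satisfies $z\le1$ outside $B_s$. It tends to $+\infty$ at the origin. Therefore, for some $r_0\in(0,s)$, $\alpha>0$ and $\beta\in\R$,
\[
z=\alpha r^{2-N}+\beta>h_{k-1}+1\qquad\hbox{for }0<r\le r_0 .
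\]

Let $\zeta$ be a smooth nondecreasing function with $\zeta=0$ on $(-\infty,1]$, $\zeta>0$ on $(1,\infty)$ and $\zeta=1$ on $[1+\delta,\infty)$. For $\rho<r_0/2$ define the radial function $\omega_k$ by
\[
\omega_k=z\quad\hbox{for }r\ge(1+\delta)\rho,\qquad\omega_k'(r)=\zeta(r/\rho)\,z'(r)\quad\hbox{for }r>0 .
\]
It is of class $C^2$, equal to a constant $h_k>h_{k-1}+1$ in $B_\rho$, and strictly decreasing for $r\ge\rho$. For $r\le r_0$,
\[
-\Delta\omega_k=(N-2)\,\alpha\,r^{1-N}\rho^{-1}\zeta'(r/\rho).
\]
This function is nonnegative, not identically zero, and supported in the shell $\rho\le r\le(1+\delta)\rho$. Hence the relation $f'(\omega_k(r))=-\Delta\omega_k(r)$ extends $f'$ continuously to $[0,h_k]$, with $f'(h_k)=0$ and with $f'=0$ on $[h_{k-1},z((1+\delta)\rho)]$.

For small $\rho$ we have $-\Delta\omega_k\le C\rho^{-N}$ and $\omega_k\ge c\rho^{2-N}$ in the shell, with $c,C>0$ independent of $\rho$. Thus
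\[
f'(t)\le C\rho^2\,t^{2^*-1}\quad\hbox{on }[h_{k-1},h_k],\qquad\hbox{while}\qquad\|\omega_k\|^2\ge c\rho^{2-N}.
\]
We choose $\rho=\rho_k$ so small that $C\rho^2\le1/k$ and $c\rho^{2-N}\ge k$.

Since $h_k\to\infty$, the induction defines $f$ on $[0,\infty)$, and ({\bf f1-2}) hold. Statement 1 is clear from the construction. Finally, $f(\omega_k)$ is at most $f(h_k)$ in $B_{(1+\delta)\rho_k}$, at most $f(h_{k-1})$ in the rest of $B_{s_k}$, and zero outside $B_{s_k}$. This gives 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Choose $\delta\in(0,1)$ such that $q:=\big(\frac{1-\delta}{1+\delta}\big)^N$ satisfies $\Lambda q>N/(N-2)$, and apply Lemma \ref{le:plateau}. With $x_k=2^{-k}e_1$, the balls $B_{s_k}(x_k)$ are pairwise disjoint. Take $\chi_k\in C_c(B_{\rho_k}(x_k))$ with $0\le\chi_k\le1$ and $\chi_k=1$ in $B_{(1-\delta)\rho_k}(x_k)$. Define
\[
V=1+(\Lambda-1)\sum_{k\ge1}\chi_k,\qquad u_k=\omega_k(\cdot-x_k).
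\]
Then $V$ is continuous away from the origin, $1\le V\le\Lambda$, and ({\bf V2-3}) hold with $V_\infty=1$. Moreover $V=1$ wherever $f'(u_k)\ne0$, so each $u_k$ solves \eqref{P}.

By 2 of Lemma \ref{le:plateau} and the Pohozaev identity for $\omega_k$,
\[
\irn V(x)f(u_k)\ge\Lambda f(h_k)\,|B_{(1-\delta)\rho_k}|\ge\Lambda q\Big(\frac{N-2}{2N}\|\omega_k\|^2-1\Big).
\]
Therefore
\[
I(u_k)\le\frac12\Big(1-\Lambda q\,\frac{N-2}N\Big)\|\omega_k\|^2+\Lambda q\to-\infty .\qedhere
\]
\end{proof}

\end{document}
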